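\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}[section]

\begin{document}
\title{\bf A short proof of the prescribed bipartition theorem for highly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract:}
Let $D$ be a digraph of order $n$ in which every vertex is adjacent to at least $n-l$ vertices, and let $n_1,n_2\geq n/20$ be integers with $n_1+n_2\leq n$. Qi, Yan and Zhou proved that if $D$ is strongly $10^7k(k+l)^2\log(2kl)$-connected, then it has disjoint vertex sets $V_1,V_2$ of orders $n_1,n_2$ for which $D[V_1]$, $D[V_2]$ and $D[V_1,V_2]$ are all strongly $k$-connected. We give a short proof of this theorem, which also lowers the required connectivity to $10^7(k+l)^2$. The only results quoted in the proof are Menger's theorem and a standard tail bound.}

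\vspace{1ex}
{\noindent\small{\bf Keywords:} digraph, tournament, strong connectivity, bipartition}

\vspace{1ex}
{\noindent\small{\bf AMS subject classifications.} 05C20, 05C40}

\section{Introduction}

Let $D$ be a digraph. For disjoint sets $A,B\subseteq V(D)$, the subdigraph induced by $A$ is denoted by $D[A]$, and $D[A,B]$ is the digraph on $A\cup B$ formed by the arcs of $D$ with one end in each set. We call $D$ \emph{strongly $k$-connected} if $|V(D)|>k$ and, for every set $S$ of fewer than $k$ vertices, each vertex of $D-S$ can reach every other by a directed path in $D-S$. We write $\delta(D)$ for the minimum of $|N^+(v)\cup N^-(v)|$ over all vertices $v$, and $\log$ for the logarithm to base $2$.

A question of Thomassen (see \cite{Reid}) asks whether every tournament of sufficiently high connectivity splits into $t$ strongly $k$-connected subtournaments. K\"uhn, Osthus and Townsend \cite{KOT} proved that it does. Kang and Kim \cite{KK} obtained parts of prescribed orders, also in digraphs with few non-adjacent pairs at each vertex, and Gir\~ao and Letzter \cite{GL} showed that connectivity $O(kt)$ suffices for Thomassen's question. For two parts, Kim, K\"uhn and Osthus controlled the arcs between the parts as well.

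\begin{theorem}[\cite{KKO}]\label{thm:KKO}
The vertex set of every strongly $10^9k^6\log(2k)$-connected tournament $T$ can be split into sets $V_1,V_2$ for which $T[V_1]$, $T[V_2]$ and $T[V_1,V_2]$ are strongly $k$-connected.
\end{theorem}

Qi, Yan and Zhou strengthened this as follows.

\begin{theorem}[\cite{QYZ}]\label{thm:QYZ}
Let $k,l,n,n_1,n_2$ be positive integers such that $n_1,n_2\geq n/20$ and $n_1+n_2\leq n$. Every strongly $10^7k(k+l)^2\log(2kl)$-connected digraph $D$ of order $n$ with $\delta(D)\geq n-l$ has disjoint vertex sets $V_1,V_2$ of orders $n_1,n_2$ for which $D[V_1]$, $D[V_2]$ and $D[V_1,V_2]$ are strongly $k$-connected.
\end{theorem}

Two recent papers give linear bounds in related settings. Qi \cite{Qi} proved that connectivity $O(k)$ suffices in Theorem \ref{thm:QYZ} when $D$ is a tournament and $n_1+n_2=n$. Jian, Gao and Zhou \cite{JGZ} proved a partition theorem for general $l$ and any number of parts. For two parts it needs connectivity only $100(2k+l)$, but it does not prescribe their orders.

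The proofs in \cite{KKO,QYZ,Qi,JGZ} all build almost dominating sets and join them by paths. Much of their work is needed because these paths may be long and may contain nearly all neighbors of some vertex. To deal with this, \cite{QYZ} and \cite{Qi} use a linkage theorem and then select and splice paths, while \cite{JGZ} reroutes paths using weighted matching duality and a linear-algebraic selection lemma. The purpose of this paper is to give a short proof of Theorem \ref{thm:QYZ} that needs neither almost dominating sets nor any of these devices. It yields a slightly stronger statement.

\begin{theorem}\label{thm:main}
Let $k,l,n,n_1,n_2$ be positive integers such that $n_1,n_2\geq n/20$ and $n_1+n_2\leq n$. If $D$ is a strongly $10^7(k+l)^2$-connected digraph of order $n$ with $\delta(D)\geq n-l$, then there are disjoint sets $V_1,V_2\subseteq V(D)$ such that

\noindent (1) $|V_1|=n_1$ and $|V_2|=n_2$;

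\noindent (2) $D[V_1]$, $D[V_2]$ and $D[V_1,V_2]$ are strongly $k$-connected.
\end{theorem}

Since $k\log(2kl)\geq 1$, Theorem \ref{thm:main} implies Theorem \ref{thm:QYZ} for all values of the parameters.

Several ingredients of the proof come from earlier work. The plan of routing all connections through a few monochromatic and alternating paths, anchored at vertices of extreme degree, is due to Kim, K\"uhn and Osthus \cite{KKO}. Path families of minimum total length and random colorings are used in \cite{GL,Qi,JGZ}, and our union bound resembles \cite[Lemma 2.7]{JGZ}. Orderings along which every vertex robustly reaches a small set appear in the work of Kang, Kim, Kim and Suh \cite{KKKS}; see also \cite{KK}. Lemma \ref{lem:short} is a variant of Landau's argument for kings \cite{Landau} and of the nearly in-dominating vertices of Zhou, Bang-Jensen and Yan \cite{ZBY}. The simplification comes from fixing, \emph{before} the long paths are chosen, two sets $U^+$ and $U^-$ that these paths will barely meet and that supply the neighbors we need.

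Section 2 gives the notation and the tools. Theorem \ref{thm:main} is proved in Section 3, and Section 4 states a remaining problem.

\section{Preliminaries and tools}
\subsection{Basic terminology}

Digraphs are finite and have no loops or parallel arcs, but cycles of length two are allowed. We write $x\to y$ if $xy$ is an arc, and call two vertices \emph{adjacent} if some arc joins them. The out- and in-neighborhoods of $v$ are $N^+(v)$ and $N^-(v)$, and their sizes are $d^+(v)$ and $d^-(v)$. Paths are directed, the \emph{length} of a path is its number of arcs, and \emph{disjoint} means vertex-disjoint. An \emph{oriented tree} is an orientation of an undirected tree. We put $[k]=\{1,\ldots,k\}$.

If $D$ has order $n$ and $\delta(D)\geq n-l$, then for each vertex $v$ at most $l$ vertices, $v$ included, are not adjacent to $v$. In particular, an independent set has at most $l$ vertices. If $D$ is strongly $K$-connected, then $n>K$ and all in- and out-degrees are at least $K$.

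\subsection{Some lemmas}

We quote two standard results. The first is a form of Menger's theorem (see \cite{BJG}).

\begin{theorem}\label{thm:menger}
If $A$ and $B$ are disjoint sets of $r$ vertices each in a strongly $r$-connected digraph, then there are $r$ disjoint paths from $A$ to $B$.
\end{theorem}

The second is the Chernoff bound for the hypergeometric distribution.

\begin{theorem}[{\cite[Theorems 2.1 and 2.10]{JLR}}]\label{thm:tail}
Let $N$ be a subset of a finite set $R$, and let $R'$ be a uniformly random subset of $R$ of a given size. Put $\xi=|N\cap R'|$ and suppose that $\mu=\mathbb{E}\xi>0$. Then $\mathbb{P}(\xi\leq\mu-\lambda)\leq e^{-\lambda^2/(2\mu)}$ for every $\lambda\geq0$.
\end{theorem}

Taking $\lambda=\mu-k$ gives
\begin{equation}\label{eq:tail}
\mathbb{P}(\xi\leq k)\leq e^{k-\mu/2},
\end{equation}
an inequality that is trivial when $\mu<k$.

In the next two lemmas, $D$ is a digraph of order $n$ with $\delta(D)\geq n-l$. Both lemmas remain true when all directions are reversed.

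\begin{lemma}\label{lem:order}
Let $U\subseteq V(D)$.

\noindent (i) If $U\neq\emptyset$, then some vertex of $U$ has at least $(|U|-l)/2$ out-neighbors in $U$, and some vertex of $U$ has at least $(|U|-l)/2$ in-neighbors in $U$.

\noindent (ii) $U$ has an ordering $u_1,\ldots,u_{|U|}$ in which each $u_j$ has at least $(j-l)/2$ out-neighbors among $u_1,\ldots,u_{j-1}$.
\end{lemma}

\begin{proof}
Every vertex of $U$ is adjacent to at least $|U|-l$ vertices of $U$. Hence $D[U]$ has at least $|U|(|U|-l)/2$ arcs, and (i) follows by averaging. For (ii), place a vertex of largest out-degree in $D[U]$ last, delete it, and repeat.
\end{proof}

The following lemma says that a vertex of large in-degree can be reached in three steps, even when a given set must be avoided.

\begin{lemma}\label{lem:short}
Let $Z\subseteq V(D)$ and $u,a\in Z$, possibly with $u=a$. Suppose that $d^+(u)>3|Z|+4l$ and that $d^-(x)\leq d^-(a)$ for all $x\notin Z$. Then there are vertices $x,y\notin Z$ with $u\to x\to y\to a$.
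\end{lemma}

\begin{proof}
Let $X=N^+(u)\setminus Z$ and $Y=N^-(a)\setminus Z$, and suppose that no arc goes from $X$ to $Y$. Then $X\cap Y$ is independent, so $|X\setminus Y|\geq d^+(u)-|Z|-l>2|Z|+3l$. By Lemma \ref{lem:order} (i), some $x\in X\setminus Y$ has more than $|Z|+l$ in-neighbors in $X\setminus Y$. As $x$ has no out-neighbor in $Y$, it also has at least $|Y|-l$ in-neighbors in $Y$. Thus $d^-(x)>|Y|+|Z|\geq d^-(a)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\textbf{Outline of the proof.} We regard $V_1$ and $V_2$ as the classes of a partial coloring with colors $1$ and $2$. We construct two small sets $C^+,C^-$ and $3k$ disjoint oriented trees, each of which leads from every vertex of $C^+$ to every vertex of $C^-$. Each of the three digraphs in the theorem will contain $k$ of the trees. It then suffices that every vertex robustly reaches $C^+$, and is robustly reached from $C^-$, in these digraphs.

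The trees may be large, but their long parts are shortest paths starting in a set $A$. Such paths almost avoid the set $U^+$ of vertices with many in-neighbors in $A$. Hence $U^+$ can be colored essentially at random, and its vertices then reach $C^+$ by moving backwards through the ordering of Lemma \ref{lem:order}. Every other vertex outside $C^+$ sends arcs to nearly all of $A$, and we include $A$ in $C^+$.

\medskip
Let $D$ be as in Theorem \ref{thm:main}, and put
\[
m=k+l,\qquad r=150m,\qquad s=1000m,\qquad t=4\cdot10^5m^2 .
\]
Note that $n$ and all in- and out-degrees are at least $10^7m^2$.

\subsection{Construction of two orderings}

Let $A$ consist of $r$ vertices of largest in-degree. Among the other vertices, let $B$ consist of $r$ vertices of largest out-degree in $D$. Thus
\begin{equation}\label{eq:hubs}
d^-(x)\leq d^-(a)\ \text{ and }\ d^+(x)\leq d^+(b)\qquad\text{for all } a\in A,\ b\in B,\ x\notin A\cup B.
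\end{equation}
Define
\begin{align*}
U^+&=\{v\notin A\cup B: v \text{ has more than } 3k \text{ in-neighbors in } A\},\\
U^-&=\{v\notin A\cup B: v \text{ has more than } 3k \text{ out-neighbors in } B\}.
\end{align*}
These two sets may intersect, and may be empty. By Lemma \ref{lem:order} (ii), we can order $U^+$ so that its $j$th vertex has at least $(j-l)/2$ out-neighbors among the earlier ones, for every $j$. Order $U^-$ in the same way with respect to in-neighbors.

For each sign $\sigma\in\{+,-\}$, let $\prec^\sigma$ be an ordering of $V(D)$ that lists first $A\cup B$, then $U^\sigma$ in the order just chosen, and then all remaining vertices. Let $C^\sigma$ consist of $A\cup B$ and the first $s$ vertices of $U^\sigma$. Let $Z_0$ consist of $A\cup B$, the first $t$ vertices of $U^+$ and the first $t$ vertices of $U^-$. (If a set has fewer vertices than requested, we take all of them.) Then
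\[
C^+\cup C^-\subseteq Z_0,\qquad |C^+|,|C^-|\leq1300m,\qquad |Z_0|\leq 2r+2t.
\]
From now on, everything is symmetric under reversing all arcs while exchanging $A$ with $B$ and $+$ with $-$.

\subsection{Construction of the trees}

We first connect $C^+$ to every vertex of $A$, and every vertex of $B$ to $C^-$, by short paths of both parities.

\begin{claim}\label{cl:short}
$D$ contains disjoint oriented trees $F_v$, one for each $v\in A\cup B$, with the following properties.

\noindent (i) $V(F_v)\cap Z_0=\{v\}$, and $F_v$ has at most $6500m$ other vertices.

\noindent (ii) For all $a\in A$ and $u\in C^+$, the tree $F_a$ contains paths of lengths $2$ and $3$ that start in $N^+(u)$ and end at $a$.

\noindent (iii) For all $b\in B$ and $w\in C^-$, the tree $F_b$ contains paths of lengths $2$ and $3$ that start at $b$ and end in $N^-(w)$.
\end{claim}

\begin{proof}
Start with each $F_v$ equal to the single vertex $v$. We add the required paths one at a time, using five new vertices for each pair $(a,u)$ or $(b,w)$. Let $Z$ denote the union of $Z_0$ and the set of vertices chosen so far. At all times,
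\begin{equation}\label{eq:Z}
|Z|\leq 2r+2t+2r\cdot5\cdot1300m<3\cdot10^6m^2,
\end{equation}
so every degree exceeds $3|Z|+4l$. By (\ref{eq:hubs}), Lemma \ref{lem:short} therefore applies throughout.

Consider $a\in A$ and $u\in C^+$. The lemma gives new vertices $x,y$ with $u\to x\to y\to a$. Next choose a new out-neighbor $u'$ of $u$. The lemma, applied to $u'$, gives new vertices $x',y'$ with $u'\to x'\to y'\to a$. Add the paths $xya$ and $u'x'y'a$ to $F_a$, which remains a tree. The pairs $(b,w)$ are treated symmetrically. Each tree gains at most $5\cdot1300m$ vertices in total.
\end{proof}

Let $Z$ now be the union of $Z_0$ and all the sets $V(F_v)$.

\begin{claim}\label{cl:long}
There are disjoint paths $P_1,\ldots,P_{3k}$, where $P_i$ goes from some $a_i\in A$ to some $b_i\in B$, with the following properties.

\noindent (i) The paths have at most $n/50$ vertices in total, and no internal vertex in $Z$.

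\noindent (ii) Each path has at most one vertex in $U^+$ and at most one vertex in $U^-$.
\end{claim}

\begin{proof}
By (\ref{eq:Z}), the digraph $D'=D-(Z\setminus(A\cup B))$ is strongly $r$-connected. By Theorem \ref{thm:menger}, it contains $r$ disjoint paths from $A$ to $B$. The $3k$ shortest of them have at most $3kn/r\leq n/50$ vertices in total. Now choose $3k$ disjoint paths $P_1,\ldots,P_{3k}$ from $A$ to $B$ in $D'$ with as few vertices in total as possible. By minimality, no internal vertex lies in $A\cup B$. This proves (i).

Suppose that a vertex $v\in U^+$ lies on $P_i$. Since $v$ has more than $3k$ in-neighbors in $A$, it has an in-neighbor $a\in A$ lying on none of the paths. We could replace the part of $P_i$ from $a_i$ to $v$ by the arc $av$, so minimality forces $v$ to be the second vertex of $P_i$. Symmetrically, only the penultimate vertex of $P_i$ can lie in $U^-$.
\end{proof}

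For $i\in[3k]$, let $T_i=F_{a_i}\cup P_i\cup F_{b_i}$. By Claims \ref{cl:short} and \ref{cl:long}, these are disjoint oriented trees.

\subsection{Coloring of the vertices}

Give all vertices of $T_1,\ldots,T_k$ color $1$, and all vertices of $T_{k+1},\ldots,T_{2k}$ color $2$. Color each of the trees $T_{2k+1},\ldots,T_{3k}$ so that the two ends of each of its arcs receive different colors. So far only $3k$ vertices of $A$ and $3k$ vertices of $B$ are colored. Color the rest of $A\cup B$ so that each color appears at least $4m$ times in $A$ and at least $4m$ times in $B$.

Let $W$ be the set of vertices colored so far. By Claims \ref{cl:short} and \ref{cl:long},
\begin{equation}\label{eq:W}
|W|\leq \frac n{50}+3k\cdot13000m+2r\leq\frac{n}{50}+\frac{n}{250}<\frac n{40}.
\end{equation}
The same claims give $W\cap Z_0=A\cup B$ and $|W\cap U^\sigma|\leq3k(13000m+1)\leq t/10$ for each sign $\sigma$. Thus $W$ contains none of the first $t$ vertices of $U^\sigma$, and at most $t/10$ vertices of $U^\sigma$ altogether. Consequently, for every $j$,
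\begin{equation}\label{eq:sparse}
W \text{ contains at most } j/10 \text{ of the first } j \text{ vertices of } U^\sigma.
\end{equation}

\begin{claim}\label{cl:color}
The coloring of $W$ extends to a partial coloring of $V(D)$, with classes $V_1,V_2$ of orders $n_1,n_2$, that has the following property. For each sign $\sigma$ and each vertex $v\notin C^\sigma$, the set $N^\sigma(v)$ contains at least $k$ vertices of each color that precede $v$ in $\prec^\sigma$.
\end{claim}

\begin{proof}
Choose the extension uniformly at random among those with $|V_1|=n_1$ and $|V_2|=n_2$. Such extensions exist by (\ref{eq:W}) and $n_1+n_2\leq n$. For each color $c$, the set $V_c\setminus W$ is a uniformly random subset of $V(D)\setminus W$ of a fixed size, and this size is at least $n/20-n/40=n/40$.

By symmetry, we describe the case $\sigma=+$. Let $v\notin C^+$. If $v\notin U^+$, then $v$ has at most $3k$ in-neighbors in $A$, so it sends arcs to all but at most $3k+l$ vertices of $A$. These out-neighbors precede $v$, and they include at least $4m-3k-l\geq k$ vertices of each color.

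Otherwise $v$ is the $j$th vertex of $U^+$ for some $j>s$. By (\ref{eq:sparse}), at least $(j-l)/2-j/10\geq j/3$ out-neighbors of $v$ precede $v$ and lie outside $W$. The expected number of these that receive a given color is at least $j/120$. By (\ref{eq:tail}), the probability that fewer than $k$ of them receive it is at most $e^{k-j/240}$.

Summing over both signs, both colors and all $j>s$, the probability of failure is at most
\[
4\sum_{j>s}e^{k-j/240}\leq960\,e^{k-s/240}\leq960\,e^{k-4m}\leq960\,e^{-7}<1.\qedhere
\]
\end{proof}

\subsection{Connectivity of the three digraphs}

Fix $V_1$ and $V_2$ as in Claim \ref{cl:color}. They satisfy part (1) of Theorem \ref{thm:main}, and the next claim completes the proof.

\begin{claim}\label{cl:final}
If $H$ is one of $D[V_1]$, $D[V_2]$ and $D[V_1,V_2]$, then $H$ is strongly $k$-connected.
\end{claim}

\begin{proof}
The order of $H$ is at least $n/20>k$. Let $S\subseteq V(H)$ with $|S|<k$, and let $x,y\in V(H)\setminus S$.

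By Claim \ref{cl:color}, each vertex of $H-S$ outside $C^+$ has an out-neighbor in $H-S$ that precedes it in $\prec^+$. Following such arcs from $x$, we reach a vertex $u\in C^+$ within $H-S$. Symmetrically, some vertex $w\in C^-$ reaches $y$ within $H-S$. (Possibly $u=x$ or $w=y$.)

By the coloring of the trees, $k$ of them are subdigraphs of $H$. They are disjoint, so one of them, say $T_i$, is a subdigraph of $H-S$. Consider the two paths in $F_{a_i}$ that Claim \ref{cl:short} (ii) provides for $u$. If $H=D[V_1]$ or $H=D[V_2]$, then their first vertices have the same color as $u$. If $H=D[V_1,V_2]$, then their first vertices have different colors, because the two lengths differ in parity, and so one of them has the color opposite to that of $u$. In either case, an arc of $H$ goes from $u$ to the first vertex of one of these paths. Hence $u$ reaches $a_i$ in $H-S$. Symmetrically, $b_i$ reaches $w$ in $H-S$. Since $P_i$ goes from $a_i$ to $b_i$, the digraph $H-S$ contains a walk, and therefore a path, from $x$ to $y$.
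\end{proof}

\section{Concluding remark}

Beyond the lower bounds on the order and the degrees, the connectivity of $D$ is used just once, to apply Menger's theorem in Claim \ref{cl:long}. The bound is quadratic because Claim \ref{cl:short} reserves separate vertices for each of $O((k+l)^2)$ pairs. The argument therefore does not recover the linear bounds of \cite{Qi,JGZ} in the settings of those papers, and it leaves the following problem open.

\begin{problem}
Is there a constant $c$ such that Theorem \ref{thm:main} holds with $c(k+l)$ in place of $10^7(k+l)^2$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BJG} J. Bang-Jensen and G. Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, London, 2009.

\bibitem{GL} A. Gir\~ao and S. Letzter, Partitioning a tournament into sub-tournaments of high connectivity, \emph{Combinatorica} 45 (2025), 34.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

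\bibitem{JGZ} Y. Jian, Y. Gao and J. Zhou, Partitions of digraphs with prescribed connectivity, arXiv:2612.26954, 2026.

\bibitem{KK} D. Y. Kang and J. Kim, On 1-factors with prescribed lengths in tournaments, \emph{J. Combin. Theory Ser. B} 141 (2020), 31--71.

\bibitem{KKKS} D. Y. Kang, J. Kim, Y. Kim and G. Suh, Sparse spanning $k$-connected subgraphs in tournaments, \emph{SIAM J. Discrete Math.} 31 (2017), 2206--2227.

\bibitem{KKO} J. Kim, D. K\"uhn and D. Osthus, Bipartitions of highly connected tournaments, \emph{SIAM J. Discrete Math.} 30 (2016), 895--911.

\bibitem{KOT} D. K\"uhn, D. Osthus and T. Townsend, Proof of a tournament partition conjecture and an application to 1-factors with prescribed cycle lengths, \emph{Combinatorica} 36 (2016), 451--469.

\bibitem{Landau} H. G. Landau, On dominance relations and the structure of animal societies III: The condition for a score structure, \emph{Bull. Math. Biophys.} 15 (1953), 143--148.

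\bibitem{Qi} Y. Qi, A linear bound for strong tournament bipartitions, arXiv:2612.23963, 2026.

\bibitem{QYZ} Y. Qi, J. Yan and J. Zhou, Bipartitions with prescribed order of highly connected digraphs, arXiv:2402.16593, 2024.

\bibitem{Reid} K. B. Reid, Three problems on tournaments, \emph{Ann. New York Acad. Sci.} 576 (1989), 466--473.

\bibitem{ZBY} J. Zhou, J. Bang-Jensen and J. Yan, On the $k$-linkage problem for generalizations of semicomplete digraphs, arXiv:2503.10295, 2025.

\end{thebibliography}

\end{document}
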